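# A short proof of the weighted Davis inequality by summation by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wollgast and Zorin-Kranich proved a weighted Davis inequality for martingales with values in $q$-uniformly convex Banach spaces. We derive it from one summation by parts and a two-sided bound for the tangent to $|x|^q$. The same computation gives both sharp Hilbert space constants: $4$ with weights and $3$ without. For general $q$, it lowers their constant, which is at least $2^q$, to $2q$.

## 1. Introduction

Let $(X,|\cdot|)$ be a Banach space and let $2\le q<\infty$. Let $(f_n)_{n\ge0}$ be an $X$-valued martingale with respect to a filtration $(\mathcal F_n)$, and let $(w_n)_{n\ge0}$ be an adapted sequence of nonnegative random variables. Write
$$
df_n=f_n-f_{n-1},\qquad f_n^*=\max_{k\le n}|f_k|,\qquad w_n^*=\max_{k\le n}w_k,
$$
and put $f^*=\sup_n f_n^*$ and $w^*=\sup_n w_n^*$. A quotient whose denominator is a power of $f_n^*$ is taken to be $0$ where $f_n^*=0$.

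The convex function $\phi(x)=|x|^q$ has the one-sided directional derivative
$$
\phi'(x)h=q|x|^{q-1}\lim_{t\downarrow0}\frac{|x+th|-|x|}{t}. \tag{1}
$$
We do not assume that it is linear in $h$. Define the *tangent* and the *Bregman divergence* of $\phi$ by
$$
T(x,y)=|x|^q+\phi'(x)(y-x),\qquad D(x,y)=|y|^q-T(x,y).
$$
By convexity, $D\ge0$. The uniform convexity hypothesis of [WZ] is that, for some $\delta>0$,
$$
D(x,y)\ge\delta|y-x|^q\qquad\text{for all }x,y\in X. \tag{2}
$$
In a Hilbert space, (2) is an equality with $q=2$ and $\delta=1$.

### Known results

Davis [D] proved that the square function and the maximal function of a martingale have comparable expectations. Burkholder [B2] showed that the best constant in the upper bound for the square function is $\sqrt3$; see also [Z, §7.2]. Osękowski [O] extended Burkholder's Bellman function argument to weights that are continuous in time. Building on these works, Wollgast and Zorin-Kranich proved the following.

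**Theorem A** ([WZ, Theorem 2.3]). *There is a constant $\gamma=\gamma(q)$ such that, whenever (2) holds,*
$$
\mathbb E\Big(\gamma|f_0|w_0+\delta\sum_{n=1}^\infty\frac{|df_n|^q}{(f_n^*)^{q-1}}\,w_n\Big)\le\gamma\,\mathbb E(f^*w^*).
$$
*For $q=2$ one can take $\gamma=4$. If moreover $\delta=1$ and all $w_n=1$, one can take $\gamma=3$.*

The Hilbert space case is [WZ, Theorem 1.1]. It implies Burkholder's inequality by Cauchy–Schwarz.

The only proof of Theorem A that I know of is the original one. It verifies a concavity inequality for a Bellman function of four variables, separating cases according to whether the running maximum increases. In the harder case it derives two competing estimates and bounds a two-parameter supremum of their minimum. The outcome is
$$
\gamma=\max\Big(\frac{q(t_0+1)}{t_0-1},\,2q,\,2^q\Big),\qquad\text{where } t_0>1,\quad t_0^q-1=q(t_0+1).
$$
A further optimization gives the constant $3$.

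### What is new

We give a proof without this case analysis or optimization. It yields the following stronger statement.

**Theorem 1.** *Let $X$ be any Banach space and $2\le q<\infty$. Put $\gamma=2q$; if all $w_n=1$, one may instead put $\gamma=2q-1$. Then, for every $N\ge0$,*
$$
\mathbb E\Big(\gamma|f_0|w_0+\sum_{n=1}^N\frac{D(f_{n-1},f_n)}{(f_n^*)^{q-1}}\,w_n^*\Big)\le\gamma\,\mathbb E(f_N^*w_N^*). \tag{3}
$$

Theorem A follows by inserting (2), using $w_n\le w_n^*$, and letting $N\to\infty$ by monotone convergence. For $q=2$ we recover the constants $4$ and $3$, the latter now for every $\delta$. For $q>2$ the constant grows linearly in $q$ instead of exponentially.

Section 2 contains the whole proof. Section 3 shows that $2q$ is optimal in (3) for every $q$, and checks directly that $3$ is optimal in the unweighted case $q=2$.

## 2. The proof

Write $p=q-1\ge1$.

**Lemma 2.** *Let $0<m\le M$, $|x|\le m$, $|y|\le M$, and $T=T(x,y)$. Then*
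$$
-\frac{T}{M^p}\le(2q-1)M
\qquad\text{and}\qquad
\Big(\frac1{m^p}-\frac1{M^p}\Big)T\le(2q-2)(M-m).
$$

For a Hilbert space and $q=2$ this is immediate, because $T=2\operatorname{Re}\langle x,y\rangle-|x|^2$ lies between $-3M^2$ and $2mM$.

*Proof.* Put $r=|x|$. For $0<t<1$, the norm $|x+t(y-x)|$ differs from $(1-t)r$ by at most $tM$. Hence (1) gives
$$
-qr^pM-pr^q\le T\le qr^pM-pr^q .
$$
The left side is at least $-(2q-1)M^q$, which proves the first claim.

The right side increases with $r\in[0,M]$, since its derivative is $pqr^{p-1}(M-r)$. Replacing $r$ by $m$, we get
$$
T/m^p\le M+p(M-m).
$$
Let $\theta=1-(m/M)^p$. Then $0\le\theta\le1$, and $\theta M\le p(M-m)$ by Bernoulli's inequality. Therefore
$$
\Big(\frac1{m^p}-\frac1{M^p}\Big)T=\frac{\theta T}{m^p}\le\theta M+\theta p(M-m)\le2p(M-m).\qquad\square
$$

*Proof of Theorem 1.* Put
$$
\lambda_n=\frac{w_n^*}{(f_n^*)^p},\qquad T_n=T(f_{n-1},f_n),\qquad D_n=D(f_{n-1},f_n),\qquad L_n=\phi'(f_{n-1})\,df_n.
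$$
Since $D_n=|f_n|^q-T_n$ and $L_n=T_n-|f_{n-1}|^q$, we have the summation by parts identity
$$
\sum_{n=1}^N(\lambda_nD_n+\lambda_{n-1}L_n)
=\lambda_N|f_N|^q-\lambda_0|f_0|^q+\sum_{n=1}^N(\lambda_{n-1}-\lambda_n)T_n. \tag{4}
$$

Fix $n$ and abbreviate $m=f_{n-1}^*$, $M=f_n^*$, $v=w_{n-1}^*$, $V=w_n^*$. Where $m>0$, Lemma 2 gives
$$
\begin{aligned}
(\lambda_{n-1}-\lambda_n)T_n
&=v\Big(\frac1{m^p}-\frac1{M^p}\Big)T_n-(V-v)\frac{T_n}{M^p}\\
&\le(2q-2)\,v(M-m)+(2q-1)\,M(V-v)\\
&\le(\gamma-1)(MV-mv).
\end{aligned} \tag{5}
$$
The last step uses $v(M-m)+M(V-v)=MV-mv$. It holds with $\gamma=2q$ in general, and with $\gamma=2q-1$ if $V=v$. Where $m=0$ we have $T_n=0$, so the final bound in (5) holds there too.

The right side of (5) telescopes. Also $\lambda_N|f_N|^q\le f_N^*w_N^*$ and $\lambda_0|f_0|^q=|f_0|w_0$. Thus (4) gives the pathwise inequality
$$
\gamma|f_0|w_0+\sum_{n=1}^N\lambda_nD_n+\sum_{n=1}^N\lambda_{n-1}L_n\le\gamma f_N^*w_N^*. \tag{6}
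$$

We may assume that $\mathbb E(f_N^*w_N^*)<\infty$. It remains to check that $\lambda_{n-1}L_n$ is integrable with nonnegative mean for $1\le n\le N$. By (1), it is the limit as $t\downarrow0$ of
$$
q\lambda_{n-1}|f_{n-1}|^p\cdot\frac{|f_{n-1}+t\,df_n|-|f_{n-1}|}{t}.
$$
The first factor is $\mathcal F_{n-1}$-measurable and lies in $[0,qw_N^*]$. The second has absolute value at most $2f_N^*$, and its conditional expectation given $\mathcal F_{n-1}$ is nonnegative by Jensen's inequality. So the product has nonnegative mean, and by dominated convergence so does its limit. Taking expectations in (6) proves (3). $\square$

## 3. Optimality

The first step of the example in [WZ, §4] is enough to test both constants. Take $X=\mathbb R$, $N=1$, a trivial $\mathcal F_0$, and an event $A$ of probability $a\in(0,1)$. Define a martingale by
$$
f_0=1,\qquad f_1=-\mathbf 1_A+\frac{1+a}{1-a}\,\mathbf 1_{A^c}.
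$$

*With weights.* Take $w_0=1$ and $w_1=\mathbf 1_A/a$. Then $\mathbb E(f_1^*w_1^*)=2+a$ and $D(1,-1)=2q$. If (3) holds with some constant $\gamma$, even with $w_1$ in place of $w_1^*$ on the left, then
$$
\gamma+2q\le\gamma(2+a).
$$
Letting $a\to0$ gives $\gamma\ge2q$.

*Without weights.* Take $q=2$ and $w_0=w_1=1$. Then (3) reads
$$
\gamma+4a+\frac{4a^2}{1+a}\le\gamma(1+2a).
$$
Letting $a\to1$ gives $\gamma\ge3$.

In particular, the constants $4$ and $3$ in Theorem A are optimal. For $q>2$, optimality of $2q$ is claimed only for (3), not for the weaker inequality in Theorem A.

## 4. Relation to earlier arguments

Summation by parts is a classical tool for square functions; see Garsia [G, Theorem II.1.1]. Identity (4) holds for arbitrary multipliers $\lambda_n$. For $q=2$ and $\lambda_n=\mathbf 1_{\{n<\tau\}}$, with $\tau$ a stopping time, it is the identity behind Burkholder's proof of the weak type inequality in [B1]. Bogdan and Więcek [BW] used the Bregman divergence of a power to prove the scalar square function inequalities for exponents greater than $1$. Pathwise Davis inequalities are due to Beiglböck and Siorpaes [BS], and one similar to (6) appears in [WZ].

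The terms that telescope in (4) and (5) add up to $\lambda_n|f_n|^q+(\gamma-1)f_n^*w_n^*$. Up to sign and the accumulated sum, this is the Bellman function of [WZ], which goes back to [B2] and [O]. Here it comes out of the computation and does not have to be supplied in advance.

The simplification comes from keeping $D$ and using uniform convexity only after the martingale inequality is proved. In [WZ], the sizes of $df_n$ and $f_n$ are two separate parameters over which one must optimize. In (4), the error term depends on the new increment only through the running maximum and the real number $T_n$. It is linear in $T_n$, so an upper and a lower bound for that number suffice.
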